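\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\ez}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{On high-velocity tails for the inelastic Boltzmann equation:\\ cutoff case and non-cutoff case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract:}
Consider a spatially homogeneous granular gas with restitution coefficient $\alpha<1$, and denote by $f(t,\cdot)$ its velocity density. For elastic collisions, $f(t,\cdot)$ lies above a Maxwellian at every positive time \cite{PW97}. For inelastic collisions, the available lower bounds have the form $c\exp(-C|v|^r)$ with $r>2$. We prove, with or without angular cutoff, that
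\[
f(t,v)\ge c\exp\big(-C|v|^2\kappa^{\log^*|v|}\big),\qquad \kappa=\frac{3-\alpha}{1+\alpha},
\]
where $\log^*$ is the iterated logarithm. In the cutoff case, which includes hard spheres, this order is optimal, so the Maxwellian lower bound fails for every $\alpha<1$. More precisely, for rapidly decaying data, $\log f(t,v)=-|v|^2(L_t(|v|)+o(1))$, where $L_t$ is a continuous solution of $L_t(e^x)=\kappa L_t(x)$.

\section{Introduction and Main results}

\subsection{The inelastic Boltzmann equation and its velocity tails}

The inelastic Boltzmann equation is the basic kinetic model of a dilute granular gas. Its physics is described in Brilliantov--P\"oschel \cite{BP04} and its mathematical theory in Villani \cite{V06}. We consider the freely cooling, spatially homogeneous gas.

Fix $d\ge2$ and $\alpha\in[0,1)$, and put $\beta:=(1+\alpha)/2\in[1/2,1)$. A collision with impact direction $n\in\Sp$ changes the velocities $v,w\in\R^d$ into
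\[
v'=v-\beta((v-w)\cdot n)\,n,\qquad w'=w+\beta((v-w)\cdot n)\,n,
\]
and decreases $|v|^2+|w|^2$ by $2\beta(1-\beta)((v-w)\cdot n)^2$. It occurs at rate $B(v-w,n)$, where
\[
B(u,n)=|u|^\gamma\, b(|\hat u\cdot n|),\qquad \hat u=u/|u|.
\]
Hard spheres correspond to $B(u,n)=|u\cdot n|$. The probability density $f_t=f(t,\cdot)$ evolves by
\begin{equation}\label{eq}
\partial_tf=Q(f,f),\qquad
\int Q(g,h)\varphi=\iiint B(v-w,n)\,g(v)h(w)\,[\varphi(v')-\varphi(v)]\,dn\,dv\,dw.
\end{equation}
Our question is how fast $f(t,v)$ decays as $|v|\to\infty$ at a given time $t>0$.

For elastic collisions ($\alpha=1$), Carleman \cite{C33} obtained lower bounds of the form $c\exp(-C|v|^{2+\ez})$. Pulvirenti and Wennberg \cite{PW97} then proved the optimal estimate
\begin{equation}\label{PW}
f(t,v)\ge c\,e^{-C|v|^2}
\end{equation}
for cutoff hard potentials. It was extended to inhomogeneous solutions by Mouhot \cite{M05}, and to non-cutoff kernels by Imbert, Mouhot and Silvestre \cite{IMS20}. These proofs repeat one step, in which a lower bound on a ball is squared while the radius is multiplied by almost $\sqrt2$.

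When $\alpha<1$, the same step multiplies the radius only by $\sqrt{1+\beta^2}$, and it leads to
\begin{equation}\label{old}
f(t,v)\ge c\,e^{-C|v|^r}\quad\text{with some } r>2.
\end{equation}
Bounds of this kind were proved by Mischler and Mouhot \cite{MM09} for hard spheres, and by Alonso and Lods \cite{AL14} for viscoelastic particles. An and Lee \cite{AL23} treated non-cutoff, moderately soft potentials, with an exponent $r\in(2,6.213)$ depending on $\alpha$. In the other direction, An, Jang and Lee \cite{AJL24} obtained Maxwellian upper bounds at each time for inelastic hard spheres, following the elastic results of Bobylev \cite{B97} and Gamba, Panferov and Villani \cite{GPV09}. The much heavier tails of steady and self-similar states \cite{BGP04,GPV04,MM06} belong to another regime, where $t\to\infty$ before $|v|\to\infty$.

These results leave open the optimal exponent in \eqref{old}, and whether \eqref{PW} holds for inelastic collisions. We show that every $r>2$ is admissible and that, for hard spheres and the other cutoff kernels below, $r=2$ is not. We also find the exact logarithmic asymptotics.

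\subsection{Main results}

For $x\ge0$, let $\log^*x$ be the number of times one must apply $\log$ to $x$ to obtain a number at most $1$. Set
\[
\kappa:=\frac{2-\beta}{\beta}=\frac{3-\alpha}{1+\alpha}\in(1,3],\qquad \Phi(v):=|v|^2\kappa^{\log^*|v|}.
\]
We write $\jb v=(1+|v|^2)^{1/2}$ and $L^1_k=L^1(\jb v^kdv)$. By the \emph{cutoff case} we mean that
\begin{equation}\label{HypC}
0\le\gamma\le1,\qquad b_0\xi^q\le b(\xi)\le b_1\xi^q\ \text{ on }(0,1],\quad\text{for some } q\ge0,\ b_0,b_1>0.
\end{equation}
Hard spheres have $\gamma=q=1$. In the cutoff case, a \emph{solution} is a family of probability densities $f\in C([0,\infty);L^1_2)\cap L^\infty_{\rm loc}([0,\infty);L^1_3)$ satisfying \eqref{eq} in time-integrated form. Pointwise statements refer to the version of $f$ given by Duhamel's formula \eqref{Duh}.

\begin{remark}
Every probability density $f_0\in L^1_3$ gives rise to a unique solution; see Mischler, Mouhot and Rodriguez Ricard \cite[Theorem 1.2 and Remarks 1.3]{MMR06}. All the estimates that we need are proved below.
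\end{remark}

\begin{theorem}[Cutoff case, arbitrary data]\label{Main1}
Assume \eqref{HypC}. For any solution $f$ and any $0<t_0<T$, there are $c,C>0$ such that
\begin{equation}\label{LB}
f(t,v)\ge c\exp\big(-C|v|^2\kappa^{\log^*|v|}\big),\qquad t\in[t_0,T],\ v\in\R^d.
\end{equation}
\end{theorem}

The order in \eqref{LB} is attained whenever the initial datum is bounded and decays faster than this, for example when it is bounded and compactly supported.

\begin{theorem}[Cutoff case, rapidly decaying data]\label{Main2}
Assume \eqref{HypC}, and let $f$ be a solution such that
\begin{equation}\label{Hyp0}
f_0\text{ is bounded}\quad\text{and}\quad\lim_{|v|\to\infty}\frac{\log f_0(v)}{\Phi(v)}=-\infty .
\end{equation}
Then for every $t>0$ there is a unique function $L_t:[0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{Sch}
L_t(e^x)=\kappa L_t(x),\qquad x\ge0,
\end{equation}
and, uniformly in the direction of $v$,
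\begin{equation}\label{asym}
\lim_{|v|\to\infty}\Big(\frac{\log f(t,v)}{|v|^2}+L_t(|v|)\Big)=0.
\end{equation}
The function $L_t$ is continuous and nondecreasing. In particular,
\[
L_t(0)\,\kappa^{\log^*x}\le L_t(x)\le L_t(0)\,\kappa^{1+\log^*x},
\]
and \eqref{PW} fails at every $t>0$.
\end{theorem}

\begin{remark}
No isotropy of $f_0$ is assumed. The function $L_t$ is constructed from the Gaussian moments of $f$, and we have no closed formula for it. The multiplier $\kappa$ in Schr\"oder's equation \eqref{Sch} depends only on $\alpha$. It equals $1$ at $\alpha=1$, in agreement with \eqref{PW}.
\end{remark}

Our last result allows singular angular kernels and soft potentials. Assume that, for some $q\ge0$ and $b_0>0$,
\begin{equation}\label{HypN}
-d<\gamma\le1,\qquad b(\xi)\ge b_0\xi^q,\qquad \int_{\Sp}b(|n_1|)\,n_1^2\,dn<\infty .
\end{equation}
This covers the usual non-cutoff kernels $b(\xi)\asymp\xi^{-1-2s}$, $0<s<1$. Let $Q_\ez$ be the collision operator with $b$ replaced by $b1_{\{\xi>\ez\}}$. A \emph{classical solution} on $(0,T]$ is a bounded family of probability densities with the following properties: $f$ and $\partial_tf$ are jointly continuous, $f_t\in C^2(\R^d)$, $f_t$ is bounded in $L^1_{2+\max(\gamma,0)}$, and $\partial_tf=\lim_{\ez\downarrow0}Q_\ez(f,f)$ pointwise.

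\begin{theorem}[Non-cutoff case]\label{Main3}
Assume \eqref{HypN}. Every classical solution on $(0,T]$ satisfies \eqref{LB} for each $t_0\in(0,T)$.
\end{theorem}

\begin{remark}
Theorem \ref{Main3} replaces the exponent of \cite{AL23} by any $r>2$. We do not prove a matching upper bound without cutoff. Our constants may depend on the solution.
\end{remark}

Let us describe the mechanism. A particle can gain at most a fraction $1/\kappa$ of the energy of its collision partner, and suitable grazing collisions come close to this. Suppose that partners of energy $j$ have density $e^{-\lambda j}$. Reaching energy $E$ then takes about $\kappa E/j$ collisions, each costing $e^{-\lambda j}$ times a negative power of $E$. These powers are harmless until $E$ is exponential in $j$. Thus the cost per unit of energy is multiplied by $\kappa$ each time the energy is exponentiated. Iterating this step, from a rough bound on one ball, gives \eqref{LB}. For Theorem \ref{Main2}, we carry out the step sharply in both directions, using the partners that dominate a Gaussian moment of $f$.

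Section 2 contains the estimates on a single collision. Theorems \ref{Main1} and \ref{Main2} are proved in Section 3, and Theorem \ref{Main3} in Section 4. Three auxiliary lemmas are proved in the Appendix. The letters $c,C$ stand for positive constants whose values may vary. They may depend on the model, the solution and the fixed times $t_0,t,T$, but never on $v,j,E,\tau$ or $\lambda$ unless this is indicated. We write $x\asymp y$ if $cy\le x\le Cy$, and $\cB(x,r)$ for an open ball.

\section{Preliminary results}

Throughout, we use the notation
\[
\rho:=\frac1{2-\beta}<1,\qquad A:=\frac{\beta(2-\beta)}{(1-\beta)^2},\qquad m:=q+1-\gamma\ge0,\qquad p:=m+2,
\]
and, for real $j\ge0$,
\[
S_j:=\{v:\ j\le|v|^2<j+1\},\qquad \Delta_j:=j/\kappa-A-1.
\]
The constant $\kappa$ enters through the following identity.

\begin{lemma}\label{energy}
For all $v,w,n$,
\begin{equation}\label{id}
|v|^2+\frac{(w\cdot n)^2}{\kappa}-|v'|^2=\beta(2-\beta)\big((v-(1-\rho)w)\cdot n\big)^2=A\big((v'-\rho w)\cdot n\big)^2 .
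\end{equation}
\end{lemma}

\begin{proof}
Put $x=v\cdot n$ and $y=w\cdot n$. The left side is $x^2+y^2/\kappa-((1-\beta)x+\beta y)^2$, which expands to $\beta(2-\beta)(x-\frac{1-\beta}{2-\beta}y)^2$. Moreover, $(v'-\rho w)\cdot n=(1-\beta)(x-(1-\rho)y)$.
\end{proof}

Since $\beta<1$, for fixed $(w,n)$ the map $v\mapsto v'$ is an affine bijection with Jacobian $1-\beta$. Its inverse is
\[
x\mapsto x^\sharp:=x+\frac{\beta}{1-\beta}((x-w)\cdot n)\,n .
\]
Related changes of variables are used in \cite{MMR06}. The gain part of $Q$ is therefore
\begin{equation}\label{gain}
Q^+(g,h)(x)=\iint\tilde B(x-w,n)\,g(x^\sharp)h(w)\,dn\,dw,\qquad
\tilde B(z,n):=\frac{B\big(z+\frac\beta{1-\beta}(z\cdot n)n,\,n\big)}{1-\beta}.
\end{equation}
Let $\cQ$ be the operator \eqref{gain} with $\tilde B$ replaced by
\[
B_q(z,n):=|z|^{\gamma-q}|z\cdot n|^q .
\]
The vector $u=z+\frac\beta{1-\beta}(z\cdot n)n$ satisfies $|u|\asymp|z|$ and $u\cdot n=z\cdot n/(1-\beta)$. Hence $\tilde B\asymp B_q$ under \eqref{HypC}, and $\tilde B\ge cB_q$ under \eqref{HypN}.

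Taking $y=x^\sharp$ as a variable, in polar coordinates around $x$, gives the Carleman representation (compare \cite[Proposition 1.5]{MM06})
\begin{equation}\label{Car}
Q^+(g,h)(x)=\frac{2(1-\beta)}{\beta}\int_{\R^d}\frac{g(y)}{|y-x|^{d-1}}\int_{\Pi(x,y)}\tilde B(x-w,n)h(w)\,dw\,dy .
\end{equation}
Here $n=(y-x)/|y-x|$, and $\Pi(x,y)$ is the hyperplane $\{w:(x-w)\cdot n=\frac{1-\beta}\beta|y-x|\}$. The same formula holds for $\cQ$. By \eqref{gain} and \eqref{Car}, changing $g$ or $h$ on a null set does not change $Q^+(g,h)$ at any point.

In the cutoff case, $Q(g,h)=Q^+(g,h)-\nu_hg$, where $\nu_h(v)=c_b\int|v-w|^\gamma h(w)dw$ and $c_b=\int b(|n_1|)dn$. Put $\nu(t,v)=\nu_{f_t}(v)$, so that $\nu\le C\jb v$ on $[0,T]$. By the preceding observation, we may choose $f$, with values in $[0,\infty]$, so that for all $v$ and $0\le s\le t$,
\begin{equation}\label{Duh}
f(t,v)=e^{-\int_s^t\nu(r,v)dr}f(s,v)+\int_s^te^{-\int_r^t\nu(r',v)dr'}Q^+(f_r,f_r)(v)\,dr .
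\end{equation}

The first part of the next lemma is the known spreading property; see \cite[Proposition 5.1]{AL14}. The second part measures the collisions in which almost the full fraction $1/\kappa$ is transferred.

\begin{lemma}\label{graze}
Let $-d<\gamma\le1$ and $q\ge0$.
\begin{enumerate}
\item If $g\ge0$ is positive on $\cB(v_0,r)$, then $\cQ(g,g)$ is positive on $\cB(v_0,r\sqrt{1+\beta^2})$.
\item For all large $j$ and all $x$ with $|x|^2\ge j$,
\[
\iint B_q(x-w,n)\,1_{\{w\in S_j,\ |x^\sharp|^2\le|x|^2-\Delta_j-1\}}\,dn\,dw\ge c\,j^{-1/2}|x|^{-m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $v_0=0$. Write $x=s(e_1+\beta e_2)$ with $0\le s<r$ and $e_1,e_2$ orthonormal. The choice $w=se_2$, $n=e_2$ gives $x^\sharp=se_1$. So the open set $\{(w,n):|w|<r,\,|x^\sharp|<r\}$ is not empty, and $B_q(x-w,n)>0$ almost everywhere on it.

(2) Consider the directions $n$ with $|x\cdot n-\rho\sqrt j|\le1/2$. For large $j$ we have $\rho\sqrt j+1/2\le\frac{1+\rho}2|x|$, so these directions have measure at least $c/|x|$. For each of them, consider $w=an+w_\perp$ with
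\[
w_\perp\perp n,\qquad |w_\perp|^2\le1/2,\qquad a>0,\qquad j\le a^2<j+1/2 .
\]
These $w$ lie in $S_j$ and fill a volume at least $cj^{-1/2}$. As $|(x-\rho w)\cdot n|\le1$, identity \eqref{id} with $(v,v')=(x^\sharp,x)$ gives $|x^\sharp|^2\le|x|^2-j/\kappa+A$.

Finally, $|(x-w)\cdot n|\ge c\sqrt j$. Together with $|x-w|\ge|x|-\sqrt{j+1}$, this gives $|x-w|\asymp|x|$. Therefore $B_q(x-w,n)\ge c|x|^{\gamma-q}$ on the set considered.
\end{proof}

We now turn to estimates from above. For $\mu>0$, define
\[
\|g\|_\mu:=\sup_v e^{\mu|v|^2}|g(v)|,\qquad H_\mu(h):=\int h(w)\jb w^{q+1}e^{\mu|w|^2/\kappa}\,dw .
\]

\begin{lemma}\label{upper}
Assume \eqref{HypC}. There are constants $C_\mu$, bounded for $\mu\ge1$, such that for all $g,h\ge0$,
\begin{align}
\int B(v-w,n)e^{\mu|v'|^2}dn&\le C_\mu\jb w^{q+1}e^{\mu|v|^2+\mu|w|^2/\kappa},\label{up1}\\
Q^+(g,h)(x)&\le C_\mu\jb x^{-m}e^{-\mu|x|^2}\,\|g\|_\mu\,H_\mu(h).\label{up2}
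\end{align}
\end{lemma}

\begin{proof}
Insert the first equality of \eqref{id} in \eqref{up1}, and the second in \eqref{gain}. Both claims then reduce to
\[
\int B_q(v-w,n)\,e^{-\sigma((v-rw)\cdot n)^2}dn\le C_\sigma\jb w^{q+1}\jb v^{-m},\qquad \sigma>0,\ r\in[0,1],
\]
whose left side decreases in $\sigma$. If $|v|\le2\jb w$, the left side is at most $C\jb w^\gamma$, and this suffices because $\gamma+m=q+1$. Otherwise $|v-w|\asymp|v-rw|\asymp\jb v$. With $y=(v-rw)\cdot n$, we then have
\[
B_q(v-w,n)\le C\jb v^{\gamma-q}\jb w^q(1+|y|)^q,\qquad \int(1+|y|)^qe^{-\sigma y^2}dn\le C_\sigma\jb v^{-1}.\qedhere
\]
\end{proof}

\section{Cutoff case}

We assume \eqref{HypC} in this section. The following consequence of \eqref{Duh} will be used twice. Given $s\in[0,T]$ and $E\ge1$, choose $\bar\nu\le C\sqrt E$ bounding $\nu$ on $[0,T]\times\{|v|^2\le E\}$, and put $F_t=e^{\bar\nu(t-s)}f_t$. Then
\begin{equation}\label{F}
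F_t(v)\ge f_s(v)+\int_s^tQ^+(F_r,f_r)(v)\,dr,\qquad t\in[s,T],\ |v|^2\le E .
\end{equation}

\subsection{Proof of Theorem \ref{Main1}: arbitrary data}

We begin with a rough bound, obtained by the classical argument of \cite{C33,PW97}.

\begin{lemma}\label{seed}
For all $0<t_0<T$ and $R>0$, the infimum of $f$ on $[t_0,T]\times\cB(0,R)$ is positive.
\end{lemma}

\begin{proof}
Let $g\ge0$ be bounded and compactly supported, with $\int g>0$. Then $\cQ(g,g)$ has compact support and positive integral. It is also continuous. Indeed, $\cQ(g_1,g)$ is continuous for $g_1\in C_c$ by dominated convergence, and \eqref{Car} gives, locally uniformly in $x$,
\[
|\cQ(g-g_1,g)(x)|\le C\int|g-g_1|(y)\,|x-y|^{1-d}dy .
\]
The right side tends to $0$ uniformly when $g_1\to g$ in $L^{d+1}$ with supports in a fixed ball.

By \eqref{Duh}, if $f\ge cg$ during $[s,T]$, then $f\ge c'\cQ(g,g)$ during $[s',T]$ for each $s'\in(s,T)$. Start with $s=0$ and $g=\min(f_0,1)1_{\cB(0,R')}$ for a large $R'$. We obtain a positive lower bound on some ball during $[t_0/2,T]$. Next take for $g$ the indicator of this ball. By Lemma \ref{graze}(1) and continuity, the radius can be multiplied by $(1+\beta^2)^{1/4}$ after an arbitrarily short delay. Finitely many repetitions cover $\cB(0,R)$.
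\end{proof}

The next lemma is the step to be iterated. It describes a chain of collisions with partners taken from one shell.

\begin{lemma}\label{chain}
Let $T>0$. There are $j_*$ and $C$ with the following property. Let $E\ge j\ge j_*$, $0<\tau\le1$ and $0<s\le T-\tau$. Suppose that, during $[s,T]$,
\[
f\ge a>0\ \text{ on }\{|v|^2\le j\},\qquad f\ge\delta>0\ \text{ on }S_j .
\]
Then
\begin{equation}\label{ch}
f\ge a\,e^{-C\sqrt E}\,\min\{1,\delta\tau E^{-p/2}\}^{E/\Delta_j}\qquad\text{on }[s+\tau,T]\times\{|v|^2\le E\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta$ be the minimum in \eqref{ch}. Put $N=\lfloor E/\Delta_j\rfloor\ge1$, $s_k=s+k\tau/N$ and $E_k=j+k\Delta_j$. Note that $E_N\ge E$. With $F$ as in \eqref{F}, we claim that
\[
F\ge a\vartheta^k\quad\text{on }[s_k,T]\times\{|x|^2\le\min(E,E_k)\},\qquad0\le k\le N .
\]
This is clear where $|x|^2\le j$, and in particular for $k=0$. Assume it for some $k<N$, and take $t\ge s_{k+1}$ and $j\le|x|^2\le\min(E,E_{k+1})$. Restrict the integral in \eqref{F} to $[s_k,s_{k+1}]$ and apply Lemma \ref{graze}(2). This yields
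\[
F_t(x)\ge\frac\tau N\,c\,\delta j^{-1/2}E^{-m/2}\,a\vartheta^k\ge\big(c\,\Delta_jj^{-1/2}\big)\,\delta\tau E^{-p/2}\,a\vartheta^k\ge a\vartheta^{k+1},
\]
provided that $j_*$ is large. The case $k=N$ gives \eqref{ch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
We may assume $t_0\le1$. Fix $j_0\ge\max(j_*,2)$ so large that $\Delta_{j_0}\ge j_0/(2\kappa)$, and define
\[
j_{k+1}=e^{j_k},\qquad s_k=(1-2^{-k-1})t_0 .
\]
Let $\lambda_k$ be the least number in $[1,\infty]$ such that $f\ge e^{-\lambda_kj_k}$ on $[s_k,T]\times\{|v|^2\le j_k+1\}$. Lemma \ref{seed} shows that $\lambda_0<\infty$.

Suppose $\lambda_k<\infty$. Apply Lemma \ref{chain} with $j=j_k$, $a=\delta=e^{-\lambda_kj_k}$, $s=s_k$, $\tau=s_{k+1}-s_k$ and any $E\in[j_k,j_{k+1}+1]$. Uniformly in $k$, we have $\tau E^{-p/2}\ge e^{-Cj_k}$ and $j_k/\Delta_{j_k}\le\kappa(1+C/j_k)$. Hence, on $[s_{k+1},T]\times\{|v|^2\le E\}$,
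\begin{equation}\label{step}
-\log f\le\lambda_kj_k+C\sqrt E+\kappa(1+C/j_k)(\lambda_k+C)E .
\end{equation}
The choice $E=j_{k+1}+1$ gives
\[
\lambda_{k+1}\le\kappa(1+C/j_k)(\lambda_k+C).
\]
Since $\sum1/j_k$ and $\sum\kappa^{-k}$ converge, it follows that $\lambda_k\le C\kappa^k$.

If $j_k\le|v|^2\le j_{k+1}$, then \eqref{step} with $E=|v|^2$ gives $-\log f(t,v)\le C\kappa^k|v|^2$ for $t\in[t_0,T]$. Moreover $k\le\log^*|v|$, because $|v|\ge j_{k-1}$ when $k\ge1$. Lemma \ref{seed} covers the region $|v|^2\le j_0$.
\end{proof}

\begin{remark}\label{only}
This iteration uses only the conclusions of Lemmas \ref{seed} and \ref{chain}, and it works with any fixed positive exponent in place of $p$.
\end{remark}

\subsection{Proof of Theorem \ref{Main2}: rapidly decaying data}

Assume \eqref{Hyp0}, fix $t>0$ and take $T=t$. For $\lambda\ge0$, define
\[
M(\lambda):=\sup_{s\le t}\int f_s(v)e^{\lambda|v|^2}dv,\qquad \Lambda(\lambda):=\log M(\lambda),\qquad X(\lambda):=M(\lambda)^{2/p}.
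\]
By \eqref{Hyp0} and Lemma \ref{A1}, $\sup_{s\le t}\|f_s\|_\mu<\infty$ for every $\mu>0$. Thus $\Lambda$ is finite. It is also convex, vanishes at $0$ and is positive elsewhere, so it is an increasing bijection of $[0,\infty)$.

Theorem \ref{Main1} implies $f(t,v)\ge\exp(-|v|^{2.1})$ for large $|v|$. Integrating over $\lambda^5\le|v|\le2\lambda^5$, we get
\begin{equation}\label{grow}
\Lambda(\lambda)\ge\lambda^{10}\qquad\text{for large }\lambda .
\end{equation}
We shall show that at the energy $|v|^2=X(\lambda)$, the quantity $-|v|^{-2}\log f(t,v)$ equals $\kappa\lambda+O(1/\lambda)$.

\subsubsection{Lower bound}

The mass that dominates $M(\lambda)$ may be concentrated in a few directions, whereas Lemma \ref{chain} needs a pointwise bound on a whole shell. Collisions with slow particles provide one at a small cost.

\begin{lemma}\label{mix}
For all large $j$, all $0<\tau\le1$ and all $s\in[t/2,t-\tau]$,
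\[
f\ge\exp\{-C\sqrt j\log(j/\tau)\}\int_{S_j}f_s\qquad\text{on }[s+\tau,t]\times S_j .
\]
\end{lemma}

\begin{proof}
Let $x,y\in S_j$ with $1\le|y-x|\le5$, and let $n=(y-x)/|y-x|$. From $|y|^2-|x|^2=2|y-x|\,x\cdot n+|y-x|^2$ we get $|x\cdot n|\le3$. So $\Pi(x,y)$ passes within distance $8$ of the origin. On $\Pi(x,y)\cap\cB(0,9)$ we have $\tilde B(x-w,n)\ge cj^{-q/2}$, and $f_r\ge c$ there for $r\in[t/2,t]$ by Lemma \ref{seed}. Therefore \eqref{Car} gives, for $g\ge0$,
\begin{equation}\label{local}
Q^+(g,f_r)(x)\ge cj^{-q/2}\int_{S_j}g(y)1_{\{1\le|y-x|\le5\}}\,dy,\qquad x\in S_j .
\end{equation}

Let $\Sigma$ be the sphere $|z|^2=j+1/2$. By a covering argument, there is $z_0\in\Sigma$ such that $S_j\cap\cB(z_0,1/2)$ carries at least a fraction $cj^{-d/2}$ of $\int_{S_j}f_s$. Fix $v\in S_j$. Join $z_0$ to the radial projection of $v$ on $\Sigma$ by an arc of a great circle of angle between $\pi$ and $2\pi$. Dividing this arc evenly gives points $z_0,\dots,z_N$ with $2\le|z_{i+1}-z_i|\le4$ and $N\asymp\sqrt j$. The sets $D_i=S_j\cap\cB(z_i,1/2)$ have volume at least $cj^{-1/2}$, and $v\in D_N$.

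Take $F$ as in \eqref{F} with $E=j+1$, and let $u_i$ be the infimum of $\int_{D_i}F_r$ over $r\in[s+i\tau/N,t]$. Then $u_0\ge cj^{-d/2}\int_{S_j}f_s$. By \eqref{F} and \eqref{local},
\[
F\ge cj^{-q/2}\frac\tau N\,u_i\qquad\text{on }[s+(i+1)\tau/N,t]\times D_{i+1}.
\]
In particular, $u_{i+1}\ge c\tau j^{-(q+2)/2}u_i$. Use this $N-1$ times and then the pointwise inequality once.
\end{proof}

\begin{lemma}[Lower bound]\label{low}
There is $C_1$ such that for each large $\lambda$ one can find $j$ with $\lambda^8\le j\le2\Lambda(\lambda+1)$ and
\[
f(t,v)\ge\exp\{-(\kappa\lambda+C_1/\lambda)|v|^2\}\qquad\text{whenever }j^3\le|v|^2\le j^4X(\lambda).
\]
\end{lemma}

\begin{proof}
We first make room in time. Let $\eta=\lambda^{-3}$ and $\tau=\eta t/2$. Lemma \ref{A2}, in which $\theta=C\eta$, and H\"older's inequality give, for $s\le t$,
\[
\int f_se^{\lambda|v|^2}\le C\Big(\int f_{(1-\eta)s}\,e^{\lambda|v|^2/(1-\theta)}\Big)^{1-\theta}\le C\int f_{(1-\eta)s}\,e^{(\lambda+1/\lambda)|v|^2}.
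\]
Hence $\int f_se^{(\lambda+1/\lambda)|v|^2}\ge cM(\lambda)$ for some $s\le t-2\tau$. Since $\sum(j+1)^{-2}<\infty$, there is an integer $j\ge0$ with
\[
\int_{S_j}f_s\ge c(j+1)^{-2}M(\lambda)\,e^{-(\lambda+1/\lambda)(j+1)} .
\]
The left side is at most $1$, so \eqref{grow} forces $j\ge\lambda^8$. Consequently, both $\lambda$ and $\sqrt j\log(j/\tau)$ are $o(j/\lambda)$ as $\lambda\to\infty$.

Put
\[
\delta:=M(\lambda)\,e^{-(\lambda+2/\lambda)j}.
\]
For large $\lambda$ we have $\int_{S_j}f_s\ge\delta$. Thus $M(\lambda+1)\ge\delta e^{(\lambda+1)j}\ge e^{j/2}$, which is the upper bound on $j$. By \eqref{Duh}, the mass of $S_j$ at time $t-2\tau$ is at least $e^{-C\sqrt j}\int_{S_j}f_s$. Lemma \ref{mix} then gives
\[
f\ge\delta\qquad\text{on }[t-\tau,t]\times S_j .
\]

We now apply Lemma \ref{chain} on $[t-\tau,t]$ with $E=|v|^2\in[j^3,j^4X(\lambda)]$. By Theorem \ref{Main1}, we may take $a=e^{-j^2}$. As $E^{p/2}\le j^{2p}M(\lambda)$,
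\[
\delta\tau E^{-p/2}\ge\tau j^{-2p}e^{-(\lambda+2/\lambda)j}\ge e^{-(\lambda+3/\lambda)j}.
\]
It follows that
\[
-\log f(t,v)\le j^2+C|v|+(\lambda+3/\lambda)(\kappa+C/j)|v|^2\le(\kappa\lambda+C_1/\lambda)|v|^2,
\]
where we used $|v|^2\ge j^3$ and $j\ge\lambda^8$.
\end{proof}

\subsubsection{Upper bound}

As in \cite{GPV09}, a Gaussian moment controls a pointwise Gaussian bound. Here \eqref{up2} also multiplies the Gaussian parameter by $\kappa$.

\begin{lemma}[Upper bound]\label{up}
For all large $\lambda$, all $s\le t$ and all $v\in\R^d$,
\[
f(s,v)\le\exp\{X(\lambda)/\lambda-\kappa(\lambda-2/\lambda)|v|^2\}.
\]
\end{lemma}

\begin{proof}
Put $\mu=\kappa(\lambda-2/\lambda)$ and $R^2=X(\lambda)/\lambda^3$. We first bound the initial datum. By Theorem \ref{Main1}, $f_t\ge ce^{-K\Phi}$ for some $K$. For $|v|\ge1$, integration over $\{y:|v|^2/2\le|y|^2\le|v|^2\}$ yields
\[
M(\lambda)\ge c\exp\{\lambda|v|^2/2-K\Phi(v)\}.
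\]
On the other hand, $f_0\le Ce^{-2\kappa K\Phi}$ by \eqref{Hyp0}. With \eqref{grow}, we obtain
\[
\|f_0\|_\mu\le Ce^{\kappa\lambda}+CM(\lambda)^{2\kappa}\le e^{R^2}.
\]

Next, convexity and \eqref{grow} give $\Lambda(\lambda-1/\lambda)\le(1-\lambda^{-2})\Lambda(\lambda)\le\Lambda(\lambda)-\lambda^8$. So, for $s\le t$ and with $C_\mu$ from \eqref{up2},
\[
C_\mu H_\mu(f_s)\le C\lambda^{(q+1)/2}M(\lambda-1/\lambda)\le\lambda^{-3p/2}M(\lambda)=R^p .
\]
Since $p-m=2$, estimate \eqref{up2} shows that
\[
e^{\mu|v|^2}Q^+(f_s,f_s)(v)\le R^2\|f_s\|_\mu\qquad\text{for }|v|\ge R.
\]
For $|v|\le R$ we use only that $f$ is bounded on $[0,t]\times\R^d$. By \eqref{Duh}, the finite function $y(s)=\sup_{r\le s}\|f_r\|_\mu$ therefore satisfies
\[
y(s)\le e^{R^2}+Ce^{\mu R^2}+R^2\int_0^sy(r)\,dr .
\]
Gr\"onwall's lemma gives $\log y(t)\le C\lambda R^2\le X(\lambda)/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
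Integrate Lemma \ref{low} over $j^3X(\lambda)\le|v|^2\le j^4X(\lambda)$, and Lemma \ref{up} over $\R^d$. For large $\lambda$, we find
\begin{align*}
\Lambda\big(\kappa\lambda+(C_1+1)/\lambda\big)&\ge j^3X(\lambda)/\lambda\ge\tfrac p2X(\lambda),\\
\Lambda\big(\kappa\lambda-3\kappa/\lambda\big)&\le X(\lambda)/\lambda+C\log\lambda\le\tfrac p2X(\lambda).
\end{align*}
In terms of $U:=\frac2p\Lambda=\log X$, this reads
\begin{equation}\label{ren}
U(\kappa\lambda-C/\lambda)\le e^{U(\lambda)}\le U(\kappa\lambda+C/\lambda)\qquad\text{for large }\lambda.
\end{equation}
Let $L_t$ be the function that Lemma \ref{A3} associates with $U$. It is positive, continuous and nondecreasing, and it satisfies \eqref{Sch}.

Given $v$ with $|v|$ large, choose $\lambda=U^{-1}(2\log|v|)$, so that $|v|^2=X(\lambda)$. By Lemma \ref{A3}(2), the number $j$ of Lemma \ref{low} satisfies $j^3\le(2\Lambda(\lambda+1))^3\le X(\lambda)$. Lemmas \ref{low} and \ref{up} thus both apply at $v$, and give
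\[
\Big|\frac{\log f(t,v)}{|v|^2}+\kappa\lambda\Big|\le\frac C\lambda .
\]
Now \eqref{asym} follows from Lemma \ref{A3}(1).

The difference of two functions satisfying \eqref{Sch} and \eqref{asym} solves \eqref{Sch} and tends to $0$ at infinity, so it vanishes. Finally, $L_t(x)=\kappa^{\log^*x}L_t(y)$ for some $y\in[0,1]$, and $L_t(0)\le L_t(y)\le L_t(1)=\kappa L_t(0)$.
\end{proof}

\section{Non-cutoff case}

We assume \eqref{HypN} and let $f$ be a classical solution on $(0,T]$. Duhamel's formula is no longer available. We replace it by a barrier argument, as in \cite{IMS20,AL23}.

\subsection{An estimate at contact points}

The first step of the next proof is a form of the cancellation lemma of \cite{ADVW00}; see \cite{AL23} for its inelastic version.

\begin{lemma}\label{touch}
Let $t\in(0,T]$, and let $\psi$ be a $C^2$ function which is bounded together with its first two derivatives. If $f_t\ge\psi$ everywhere and $f_t(x)=\psi(x)$, then
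\[
\partial_tf(t,x)\ge c\,\cQ(f_t-\psi,f_t)(x)-C\jb x^3\|\psi\|_{C^2}.
\]
\end{lemma}

\begin{proof}
Let $B_\ez$ and $\tilde B_\ez$ be the kernels of $Q_\ez$. We can write $\tilde B_\ez(z,n)=|z|^\gamma\tilde b_\ez(|\hat z\cdot n|)$. For fixed $n$, the substitution $u=z+\frac\beta{1-\beta}(z\cdot n)n$ turns $\tilde B_\ez(z,n)dz$ into $B_\ez(u,n)du$. It maps $\cB(0,1)$ onto a set lying between $\cB(0,1)$ and $\cB(0,\frac1{1-\beta})$, and $|\hat z\cdot n|\le|\hat u\cdot n|$. Integrating over $z\in\cB(0,1)$ and $n\in\Sp$, and using $\gamma>-d$, we get
\begin{equation}\label{canc}
\int B_\ez(z,n)\,dn\le\int\tilde B_\ez(z,n)\,dn<\infty\quad(z\ne0),\qquad\sup_\ez\int\tilde b_\ez(|n_1|)\,n_1^2\,dn<\infty .
\end{equation}
The first inequality shows that $Q_\ez(f_t,f_t)\ge\cL_\ez f_t$, where
\[
\cL_\ez g(x):=\iint\tilde B_\ez(x-w,n)\,[g(x^\sharp)-g(x)]\,f_t(w)\,dn\,dw .
\]

By rotational symmetry,
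\[
\int\tilde B_\ez(z,n)(z\cdot n)\,n\,dn=z|z|^\gamma\int\tilde b_\ez(|n_1|)\,n_1^2\,dn.
\]
Taylor's formula and \eqref{canc} therefore give, uniformly in $\ez$,
\[
|\cL_\ez\psi(x)|\le C\|\psi\|_{C^2}\int\big(|x-w|^{\gamma+1}+|x-w|^{\gamma+2}\big)f_t(w)\,dw\le C\jb x^3\|\psi\|_{C^2}.
\]
Here we used the boundedness of $f$ near $w=x$ and its moments elsewhere. Since $f_t-\psi$ is nonnegative and vanishes at $x$, the quantity $\cL_\ez(f_t-\psi)(x)$ increases, as $\ez\downarrow0$, to $Q^+(f_t-\psi,f_t)(x)\ge c\,\cQ(f_t-\psi,f_t)(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{Main3}}

By Remark \ref{only}, it suffices to prove the conclusion of Lemma \ref{seed}, and that of Lemma \ref{chain} with $m+8$ in place of $p$.

\paragraph{Positivity.}
If $f(t,x)=0$, then $\partial_tf(t,x)\le0$, so Lemma \ref{touch} with $\psi=0$ gives $\cQ(f_t,f_t)(x)=0$. Being a continuous probability density, $f_t$ is positive on some ball. Repeated use of Lemma \ref{graze}(1) now shows that $f_t>0$ everywhere. The conclusion of Lemma \ref{seed} follows by compactness.

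\paragraph{The chain estimate.}
Take the hypotheses of Lemma \ref{chain}, and define $N$, $s_k$ and $E_k$ as in its proof. Then $E_k+1\le3E$ for $k\le N$. Put
\[
\vartheta=\delta\tau E^{-(m+8)/2},\qquad a_k=a\vartheta^k .
\]
Since $\delta\le\sup f$, we have $\vartheta\le1/2$ when $j_*$ is large. It is enough to show that $f\ge a_k$ on $[s_k,T]\times\{|x|^2\le E_k\}$ for all $k\le N$. The case $k=0$ is a hypothesis. Assume the claim for some $k<N$.

Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Consider the barrier
\[
\psi(t,x)=a_{k+1}\min\{1,N(t-s_k)/\tau\}\,\chi(|x|^2-E_{k+1}),\qquad t\in[s_k,T].
\]
It has compact support and vanishes at $t=s_k$, and $\|\psi_t\|_{C^2}\le CEa_{k+1}$. We show that $f>\psi$, which gives the claim for $k+1$.

Otherwise, there is a first time $t>s_k$ at which $f_t$ touches $\psi_t$, say at $x$. There $\partial_tf(t,x)\le a_{k+1}N/\tau$. By the induction hypothesis and the positivity of $f$, we have $E_k<|x|^2<E_{k+1}+1$. The collisions of Lemma \ref{graze}(2) thus satisfy $|x^\sharp|^2\le E_k$, so $(f_t-\psi_t)(x^\sharp)\ge a_k/2$ for them. Lemma \ref{touch} yields
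\[
a_{k+1}\frac N\tau\ge c\,\delta E^{-(m+1)/2}a_k-CE^{5/2}a_{k+1}\ge\frac{a_{k+1}}\tau\big(cE^{7/2}-CE^{5/2}\big).
\]
As $N\le E$, this is impossible when $j_*$ is large. \qed

\appendix
\section{Appendix}

The first lemma shows that, for $\alpha<1$, a Maxwellian upper bound propagates with no loss in the Gaussian parameter. Related propagation results are in \cite{B97,GPV09,AJL24}.

\begin{lemma}\label{A1}
Assume \eqref{HypC}, and let $f$ be a solution with $\|f_0\|_\mu<\infty$ for some $\mu>0$. Then $\sup_{t\le T}\|f_t\|_\mu<\infty$ for every $T$.
\end{lemma}

\begin{proof}
For $\lambda>0$, write $\phi(v)=e^{\lambda|v|^2}$ and $I(g)=\int g\phi$. Since $\kappa>1$, estimate \eqref{up1} gives $I(Q^+(g,g))\le C'_\lambda I(g)^2$.

\emph{Step 1: there is $\tau_\lambda>0$ such that $I(f_s)\le2$ implies $I(f_t)\le4$ on $[s,s+\tau_\lambda]$.}
Let $g^0=0$. Define $g^{k+1}$ by the right side of \eqref{Duh}, with $Q^+(f,f)$ replaced by $Q^+(g^k,g^k)$ and $\nu$ unchanged. Then $g^k\uparrow g\le f$. With $\tau_\lambda=1/(8C'_\lambda)$, induction gives $I(g^k_t)\le4$ on $[s,s+\tau_\lambda]$.

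Put $D=f-g$. The limit $g$ solves $\partial_tg=Q(g,g)-\nu_Dg$ with $g_s=f_s$. The $L^1_3$ bound allows us to test the equations for $f$ and $g$ against $\jb v^2$. Since $g\le f$,
\[
\int Q(f,f)\jb v^2=-c\iint|v-w|^{2+\gamma}f(v)f(w)\,dv\,dw\le\int Q(g,g)\jb v^2 .
\]
Consequently,
\[
\int D_t\jb v^2\le\int_s^t\!\!\int\nu_{D_r}g_r\jb v^2\,dv\,dr\le C\int_s^t\!\!\int D_r\jb v^2\,dv\,dr,
\]
and so $D=0$.

\emph{Step 2: if $\lambda$ is small, then $I(f_t)\le2$ on $[0,T]$.}
We claim that
\begin{equation}\label{Pov}
K:=\int B(v-w,n)[\phi(v')+\phi(w')-\phi(v)-\phi(w)]\,dn\le C\lambda^{-\gamma/2}(\phi(v)-1)(\phi(w)-1).
\end{equation}
By scaling and symmetry, we may assume $\lambda=1$ and $|w|\le|v|$. Energy is dissipated, so
\[
\phi(v')+\phi(w')\le1+\phi(v')\phi(w')\le1+\phi(v)\phi(w).
\]
Hence $K\le c_b|v-w|^\gamma(\phi(v)-1)(\phi(w)-1)$. This settles the case $\gamma=0$, and the case $|v|\le R$ for any fixed $R$. If $\gamma>0$ and $|v|>R$, we apply \eqref{up1} to both particles and get
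\[
K\le C\phi(v)\phi(w)-c_b|v-w|^\gamma\phi(v).
\]
For $|w|\le1$ this is negative when $R$ is large. For $|w|>1$ it is at most $C(\phi(v)-1)(\phi(w)-1)$. This proves \eqref{Pov}.

On any interval $[0,t]$ where $I(f)$ is bounded, the gain term is integrable against $\phi$ in $(r,v)$. By \eqref{eq}, so is the loss term. Therefore $Y=I(f)-1$ satisfies
\[
Y(t)\le Y(0)+C\lambda^{-\gamma/2}\int_0^tY(r)^2dr,
\]
and $Y(0)\le C_0\lambda$ for $\lambda\le\mu/2$. Since $\lambda^{1-\gamma/2}\to0$, we can fix $\lambda$ so small that this implies $Y(t)\le2C_0\lambda\le1$ whenever $t\le T$. Step 1 then extends the interval by $\tau_\lambda$, and finitely many extensions reach $T$.

\emph{Step 3: if $\mu'\le\mu$ and $\sup_{t\le T}H_{\mu'}(f_t)<\infty$, then $\sup_{t\le T}\|f_t\|_{\mu'}<\infty$.}
Iterate \eqref{Duh} from $s=0$ as in Step 1, now with the gain term $Q^+(g^k,f)$. Again $g^k\uparrow g\le f$, and \eqref{up2} gives $\|g^k_t\|_{\mu'}\le\|f_0\|_{\mu'}e^{Ct}$ by induction. The limit solves $\partial_tg=Q(g,f)$ with integrable gain and loss terms, so $\int g_t=1$. Thus $g_t=f_t$ almost everywhere, and then everywhere by \eqref{Duh}.

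By Step 2, the hypothesis of Step 3 holds for small $\mu'$. The conclusion of Step 3 bounds $H_{\mu''}(f_t)$ for every $\mu''<\kappa\mu'$. Finitely many applications therefore reach $\mu$.
\end{proof}

The second lemma compares a solution at two nearby times.

\begin{lemma}\label{A2}
Assume \eqref{HypC} and \eqref{Hyp0}, and let $T>0$. There is $C$ such that, for all small $\eta>0$ and with $\theta=C\eta$,
\[
f(s,v)\le f((1-\eta)s,v)^{1-\theta}\big(Ce^{-|v|^2}\big)^\theta,\qquad s\le T,\ v\in\R^d .
\]
\end{lemma}

\begin{proof}
Let $G(v)=e^{-|v|^2}$. Lemma \ref{A1} gives $f\le C_2G$ on $[0,T]$, and \eqref{up2} gives $Q^+(G,G)\le C_3G$. Mass is conserved and $\big||v-w|^\gamma-|v|^\gamma\big|\le|w|^\gamma$. Hence
\[
|\nu(s,v)-\nu(s',v)|\le c_b\int|w|^\gamma|f_s-f_{s'}|\,dw\le C|s-s'| .
\]
It follows that $g_1(s):=f_{(1-\eta)s}$ satisfies
\begin{equation}\label{g1}
\partial_sg_1+(\nu+C_4\eta)g_1\ge(1-\eta)Q^+(g_1,g_1).
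\end{equation}

Next let $g_2(s):=f_s+\ez e^{Ks}G$, where $\ez=e^{-KT}$. Then $g_2\le(C_2+1)G$, and
\[
(1+\ez)Q^+(g_2,g_2)+\ez g_2\le Q^+(f,f)+C_5\,\ez e^{Ks}G
\]
with $C_5$ depending only on $C_2$ and $C_3$. Choosing $K=C_5$, we obtain
\begin{equation}\label{g2}
\partial_sg_2+(\nu-\ez)g_2\ge(1+\ez)Q^+(g_2,g_2).
\end{equation}

Take $\theta=C\eta$, with $C\ge C_2+1$ so large that $\theta\ez\ge C_4\eta$ and $(1-\eta)(1+\ez)^\theta\ge1$ for all small $\eta$. Put $u=g_1^{1-\theta}g_2^\theta$. Write \eqref{g1} and \eqref{g2} in Duhamel form, noting that both functions are at least $f_0$ at $s=0$. H\"older's inequality, applied to the sum of the initial term and the integral over $(r,w,n)$, gives
\[
u_s\ge e^{-\int_0^s\nu}f_0+\int_0^se^{-\int_r^s\nu}\,Q^+(u_r,u_r)\,dr .
\]
Comparing with \eqref{Duh}, we see that $D=(f-u)_+$ satisfies
\[
D_s\le\int_0^s\big[Q^+(D_r,f_r)+Q^+(u_r,D_r)\big]\,dr .
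\]
Both $f$ and $u$ are at most $(C_2+1)G$. By induction, $D_s\le C_2G\,(C's)^k/k!$ for every $k$, where $C'=2C_3(C_2+1)$. So $D=0$.
\end{proof}

The last lemma produces $L_t$, by the usual limit construction for Schr\"oder's equation.

\begin{lemma}\label{A3}
Let $U$ be a convex increasing bijection of $[0,\infty)$ satisfying \eqref{ren}, and let $V=U^{-1}$.
\begin{enumerate}
\item There is a continuous nondecreasing $L:[0,\infty)\to(0,\infty)$ such that $L(e^x)=\kappa L(x)$ for all $x\ge0$, and $\kappa V(2\log x)-L(x)\to0$ as $x\to\infty$.
\item As $\lambda\to\infty$, $\log U(\lambda+1)=o(U(\lambda))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{ren}, $|V(e^x)-\kappa V(x)|\le C/V(x)$ for large $x$. Let $\exp_k$ be the $k$-th iterate of $\exp$, and put $V_k=\kappa^{-k}V\circ\exp_k$. Then
\[
|V_{k+1}(x)-V_k(x)|\le C\kappa^{-k}/V(\exp_kx)
\]
whenever $\exp_kx$ is large. This holds for all $x\ge0$ if $k$ is large, and for all $k\ge0$ if $x$ is large. Hence $V_k$ converges uniformly to a continuous nondecreasing function $L$, and $L-V\to0$ at infinity. The relation $V_k(e^x)=\kappa V_{k+1}(x)$ gives $L(e^x)=\kappa L(x)$. As $L$ is positive near infinity, it is positive everywhere.

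With $y=\log\log x$, we have
\[
\kappa V(2\log x)-L(x)=\kappa^2[L(y+\log2)-L(y)]+o(1)=\kappa^2[V(y+\log2)-V(y)]+o(1).
\]
By concavity, the last bracket lies between $0$ and $V(y)\log2/y$. This tends to $0$, because $V(y)=L(y)+o(1)=O(\kappa^{\log^*y})$.

(2) Fix $1/\kappa<\theta<\theta_1<\theta_2<1$. For large $\lambda$, \eqref{ren} and convexity give
\[
\log U(\theta\lambda)\le U(\theta_1\lambda/\kappa)\le\frac{\theta_1}{\theta_2}\,U(\theta_2\lambda/\kappa)\le\frac{\theta_1}{\theta_2}\log U(\lambda).
\]
One more use of \eqref{ren} yields $\log U(\lambda+1)\le U(\theta\lambda)\le U(\lambda)^{\theta_1/\theta_2}$.
\end{proof}

\end{document}
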